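\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\bLa}{\boldsymbol{\Lambda}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Weyl}[1]{\mathscr{V}_{#1}}
\newcommand{\ket}[1]{|#1\rangle}
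\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{frontmatter}

\title{Saturation up to a polynomial shift\\ for Kronecker coefficients and orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that some multiple of a triple of partitions with at most $d$ rows has a nonzero Kronecker coefficient. We prove that a nonzero coefficient is already obtained by removing at most $3d^2$ suitable boxes from each diagram and, if $d\ge6$, also by adding $O(d^{10})$ full columns to each diagram. Neither bound depends on the size of the partitions. We further show that, up to a shift of polynomial size, Kronecker coefficients agree with their asymptotic volumes and are log-concave. The removal statement holds for arbitrary orbit closures, with a bound that involves only the dimension of the group. As a consequence for geometric complexity theory, we show that every partition of admissible size and length, whose parts are polynomially far apart, occurs in the coordinate ring of the orbit closure of the determinant.
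\end{abstract}

\end{frontmatter}

\section{Introduction}

The triples of partitions with nonzero Kronecker coefficient span a polyhedral cone, which also describes the possible spectra of a bipartite quantum state and its two marginals~\cite{CM,Kly,CHM}. This cone is much better understood than the coefficients. For instance, membership in it is in $\mathsf{NP}\cap\mathsf{coNP}$~\cite{BCMW}, while deciding whether a Kronecker coefficient is nonzero is $\mathsf{NP}$-hard~\cite{IMW}. The difference is caused by {\em holes}, that is, lattice points of the cone whose coefficient vanishes. Littlewood--Richardson coefficients have no holes, by the saturation theorem~\cite{KT}.

Holes are important in geometric complexity theory~\cite{GCT1,GCT2}. B\"urgisser, Christandl and Ikenmeyer~\cite{BCI} showed that all the triples with two rectangular shapes that arise from the determinant lie in the cone, so any vanishing coefficient among them is a hole. To make this quantitative, they used the estimation theorem of Keyl and Werner~\cite{KW}, as in~\cite{CM}, to find a nonzero coefficient near a given triple. For partitions of size $n$, the distance obtained in this way grows at least like $\sqrt n$. Finite generation gives a bound independent of $n$, but the general degree bounds of invariant theory~\cite{Der} are exponential in the number of rows.

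We show that a polynomial in the number of rows suffices. Every point of the cone can be rounded down to a nonzero Kronecker coefficient at the cost of quadratically many boxes (Theorem~\ref{th:round}). The same holds for the coordinate ring of any orbit closure, regardless of its singularities and of the dimension of the ambient space. Every hole disappears when a rectangle of polynomial width is added to the three diagrams (Theorem~\ref{th:sat}). After a shift of polynomial size, even the value of a Kronecker coefficient is controlled by its asymptotic volume (Theorem~\ref{th:dil}). Finally, we extend the main theorem of~\cite{BCI} from rectangular Kronecker coefficients to the orbit closure of the determinant, with a polynomial stretching factor for partitions with distinct parts (Theorem~\ref{th:det}).

The proofs replace the estimation theorem by reduction modulo a very large prime $p$. A highest weight vector of weight close to $p\bla$ is written as a combination of $p$th powers, and taking $p$th roots leads to a weight close to $\bla$. The constants that we cannot control are divided by $p$ in this step and disappear. This use of the Frobenius map goes back to the proof of the Brian\c{c}on--Skoda theorem by Hochster and Huneke~\cite{HH} and to Smith's work on Fujita's conjecture~\cite{Smith}. We combine it with Steinberg's tensor product theorem in order to keep track of highest weights.

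\section{Preliminaries}

\subsection{Semigroups and moment cones}\label{se:semi}

Let $G=\GL_{d_1}\times\cdots\times\GL_{d_t}$ over $\C$ and let $U\subseteq G$ consist of the tuples of lower unitriangular matrices. Let $W$ be a polynomial representation of $G$ on which a scalar $z$ in the $j$th factor acts by $z^{m_j}$, where $m_j\ge1$. Bold letters denote tuples $\bla=(\la^1,\ldots,\la^t)$ with $\la^j\in\R^{d_j}$. We say that $\bla$ has {\em degree} $n$ if the entries of $\la^j$ sum to $m_jn$ for all $j$. The relation $\bla\le\bmu$ is meant entrywise, so for partitions it is the inclusion of diagrams. If $\bla$ is a tuple of partitions, $\Weyl{\bla}$ denotes the corresponding irreducible $G$-module.

A {\em highest weight vector} of weight $\bla$ is a $U$-invariant polynomial $F$ on $W$ such that $F(\theta x)=\theta^{\bla}F(x)$ for all diagonal $\theta\in G$. For a nonempty closed $G$-stable subvariety $X\subseteq W$, let $S(X)$ be the set of weights of highest weight vectors that do not vanish identically on $X$. We say that these weights {\em occur} in $\C[X]$. Letting $G$ act on functions by $(\gamma f)(x)=f(\gamma^Tx)$, we have $\bla\in S(X)$ iff $\Weyl{\bla}$ is a submodule of $\C[X]$. Another equivalent condition is that some equivariant polynomial map $W\to\Weyl{\bla}$ is nonzero on $X$.

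The {\em moment cone} $\cC(X)$ is the closure of $\{\bla/N\mid\bla\in S(X),\ N\ge1\}$. If $X$ is irreducible, then $S(X)$ is a semigroup and $\cC(X)$ is convex.

\subsection{Kronecker coefficients}

Let $V=\C^{d_1}\otimes\C^{d_2}\otimes\C^{d_3}$, and let $\bla$ be a triple of partitions of $n$ with at most $d_1,d_2,d_3$ parts. By Schur--Weyl duality, the Kronecker coefficient $g(\bla)$ is the dimension of the space of highest weight vectors of weight $\bla$ on $V$. Multiplying highest weight vectors shows that
\begin{equation}\label{eq:mono}
 g(\bla+\bmu)\ge g(\bla)\quad\text{if } g(\bmu)\ne0 .
\end{equation}
The points of degree one in $\cC(V)$ are the triples of spectra of the three marginals of unit vectors in $V$. If $d_1=d_2=d_3=d$, we write $\one$ for the triple $((1^d),(1^d),(1^d))$. Thus $\bla+c\one$ arises by adding $c$ full columns to each diagram.

\subsection{Reduction modulo a prime}\label{se:modp}

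We write $\K$ for the algebraic closure of $\mathbb{F}_p$. A finitely generated subring of $\C$ has a homomorphism to $\K$ for all but finitely many primes $p$. Any finite list of polynomial identities over $\C$ can therefore be reduced to $\K$. By adjoining inverses to the subring, we can also keep finitely many numbers nonzero, and hence preserve the ranks of finitely many matrices.

Over $\K$, the irreducible polynomial $G$-modules $L(\bmu)$ are again labeled by tuples of partitions. Let $s_{\bmu}$ be the character of $\Weyl{\bmu}$, a product of Schur polynomials. Let $\psi_p$ replace every variable in a character by its $p$th power. We need three standard facts~\cite{Green,Jantzen}.
\begin{itemize}
\item[(F1)] The characters $\ch L(\bmu)$ are linearly independent. A module containing a nonzero highest weight vector of weight $\bmu$ has $L(\bmu)$ as a composition factor.
\item[(F2)] If all partitions in $\bmu$ have size less than $p$, then $\ch L(\bmu)=s_{\bmu}$.
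\item[(F3)] Call a tuple of partitions {\em restricted} if its last parts and all differences of consecutive parts are less than $p$. Every $\bmu$ can be written as $\bmu_0+p\bmu_1$ with tuples of partitions $\bmu_0,\bmu_1$ and $\bmu_0$ restricted. Steinberg's tensor product theorem~\cite[II.3.17]{Jantzen} states that
$$
 \ch L(\bmu_0+p\bmu_1)=\ch L(\bmu_0)\cdot\psi_p\big(\ch L(\bmu_1)\big).
$$
\end{itemize}

\section{Main results}

Our first result holds in the general setting of Section~\ref{se:semi}.

\begin{theorem}\label{th:round}
Let $X\subseteq W$ be a closed $G$-stable subvariety and let $\br\in\cC(X)$ have integer degree $n\ge\dim G$. Then there exists $\bla\in S(X)$ of degree $n-\dim G$ such that $\bla\le\br$.
\end{theorem}

For a torus, this is the familiar consequence of Carath\'eodory's theorem obtained by rounding down coefficients. For Kronecker coefficients it says the following: if $g(N\bla)\ne0$ for some $N\ge1$, then one can remove at most $d_1^2+d_2^2+d_3^2$ boxes from each of the three diagrams so that the coefficient is nonzero. In the format $(d^2,d,d)$, a relative error $\epsilon$ is therefore attained by partitions of size $O(d^4/\epsilon)$. The corresponding bound in~\cite[Theorem~2]{BCI} is $O(d^4\epsilon^{-2}\log(d/\epsilon))$.

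Theorem~\ref{th:round} does not say which boxes to remove. The next result prescribes the new triple. For the rest of this section, $V=\C^d\otimes\C^d\otimes\C^d$, and a {\em triple} consists of three partitions of the same size with at most $d$ parts.

\begin{theorem}\label{th:sat}
There is an absolute constant $C$ such that the following statements hold for all $d\ge6$, all triples $\bla$, and all integers $c\ge Cd^{10}$.

{\bf (1)}\ If $g(N\bla)\ne0$ for some $N\ge1$, then $g(\bla+c\one)\ne0$.

{\bf (2)}\ More generally, let $X\subseteq V$ be an irreducible closed $G$-stable subvariety containing all tensors of rank at most $4d$. If $\|\bla-\br\|_\infty\le1$ for some $\br\in\cC(X)$ of the same degree as $\bla$, then $\bla+c\one\in S(X)$.
\end{theorem}

The exponent $10$ is presumably far from optimal, but a power of $d$ is necessary. Indeed, $\one\in\cC(V)$, whereas $g(c\one)=0$ for $0<c<\sqrt d$, cf.~\cite{BI17}. To see the latter, transpose two of the three diagrams. They then have $c$ rows, so the third one can have at most $c^2$ rows.

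In spite of its $\mathsf{NP}$-hardness, positivity can thus be decided efficiently up to a polynomial number of columns.

\begin{corollary}\label{cor:alg}
There is a randomized algorithm that, given $d\ge6$ and a triple $\bla$ of degree $n\ge1$, runs in time polynomial in $n$ and $d$ and, with probability at least $2/3$, outputs a true statement among the following two:
$$
 g(\bla)=0,\qquad\qquad g(\bla+c\one)\ne0\ \text{ for all } c\ge Cd^{10}.
$$
\end{corollary}

\begin{proof}
The tensor scaling algorithm of~\cite{BFGOWW} asserts either that $\bla/n$ is not a triple of marginal spectra, or that it is within $\epsilon$ of one. It has bounded error and runs in time polynomial in the input size and $1/\epsilon$. Take $\epsilon=1/n$ and apply Theorem~\ref{th:sat}(2) with $X=V$.
\end{proof}

We now turn to the values of the coefficients. Put $D:=d^3-\frac32d(d+1)+2$.

\begin{theorem}\label{th:dil}
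For every $d\ge3$ there is a triple $\bka$ of degree $O(d^{10})$ such that, for all triples $\bla$ and all $N\ge1$,
$$
 g(N\bla)\le N^D g(\bla+\bka)\qquad\text{and}\qquad N^Dg(\bla)\le g\big(N(\bla+\bka)\big).
$$
\end{theorem}

For a triple $\bla$ in the relative interior of $\cC(V)$, the limit
$$
 \vol(\bla):=\lim_{N\to\infty}N^{-D}g(N\bla)
$$
exists and is log-concave in $\bla$, by the method of Okounkov~\cite{Oko,KK}. The coefficients themselves are not log-concave, as the existence of holes shows. Theorem~\ref{th:dil} restores this property after a shift. It also gives an asymptotic formula that is accurate at a polynomial distance from the boundary of the cone.

\begin{corollary}\label{cor:vol}
With $\bka$ as in Theorem~\ref{th:dil}, the following holds for all triples $\bla,\bmu,\bnu$.

{\bf (1)}\ If $\bla+\bmu=2\bnu$, then $g(\bla)\,g(\bmu)\le g(\bnu+2\bka)^2$.

{\bf (2)}\ If $\bla-t\bka\in\cC(V)$ for some real $t>1$, then
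$$
 (1-1/t)^D\le g(\bla)/\vol(\bla)\le(1+1/t)^D .
$$
\end{corollary}

\section{Connection to geometric complexity theory}

An {\em occurrence obstruction} to an inclusion $Y\subseteq X$ is an element of $S(Y)\setminus S(X)$. In the approach of Mulmuley and Sohoni~\cite{GCT1,GCT2} to Valiant's Hypothesis, $X$ is the orbit closure
$$
 \Det_d:=\overline{\GL_{d^2}\cdot\det\nolimits_d}\subseteq\Sym^d\C^{d^2}
$$
and $Y$ is the orbit closure of a padded permanent. If a partition $\la$ of $nd$ occurs in $\C[\Det_d]$, then the Kronecker coefficient of $\la,(n^d),(n^d)$ is nonzero, and so is its symmetric version~\cite{BLMW}. The result of~\cite{BCI} is that these necessary conditions can always be met by stretching $\la$.

For $\C[\Det_d]$ itself, the corresponding statement was proved for partitions with at most $d$ parts by Kumar~\cite{Kumar}, assuming the Alon--Tarsi conjecture, and unconditionally by B\"urgisser, H\"uttenhain and Ikenmeyer~\cite{BHI}. Following~\cite{IP}, B\"urgisser, Ikenmeyer and Panova~\cite{BIP} ruled out occurrence obstructions for the padded $m\times m$ permanent when $d\ge m^{25}$. The partitions arising there have few rows and a very long first row. The next theorem covers all lengths up to $d^2$ and involves no padding.

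\begin{theorem}\label{th:det}
Let $d\ge3$ and let $\la$ be a partition with exactly $\ell\le d^2$ nonzero parts, whose size is divisible by $d$.

{\bf (1)}\ Some positive multiple of $\la$ occurs in $\C[\Det_d]$.

{\bf (2)}\ Some partition obtained by removing at most $d\ell^2$ boxes from $\la$ occurs in $\C[\Det_d]$.

{\bf (3)}\ If $\la_i-\la_{i+1}\ge3d^2\ell^4$ for $1\le i\le\ell$, then $\la$ occurs in $\C[\Det_d]$.
\end{theorem}

In particular, every integer $N\ge3d^{10}$ is a stretching factor for all partitions with distinct nonzero parts. We do not obtain a polynomial stretching factor when parts are repeated.

Occurrence obstructions have also been proposed for proving lower bounds on the border rank of tensors~\cite{BI11}. Theorem~\ref{th:sat}(2) applies to the variety $X\subseteq V$ of tensors of border rank at most $r$, for any $r\ge4d$. If $\bla\notin S(X)$, then the triple $\bla-c\one$ with $c=\lceil Cd^{10}\rceil$ either has a negative entry or lies outside $\cC(X)$. Hence obstructions that are invisible to the moment cone are confined to a layer of polynomial width along its boundary.

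\section{Proofs}

\subsection{Proof of Theorem~\ref{th:round}}

Put $s:=\dim G$ and $e:=n-s$. There are only finitely many tuples of partitions of degree $e$, so the conclusion is a closed condition on $\br$. We may therefore assume that $\br=\frac nq\bLa$, where $\bLa\in S(X)$ has degree $q\ge1$. Choose a highest weight vector $F$ of weight $\bLa$ and a point $v\in X$ with $F(v)\ne0$.

The coordinates of $\gamma v$ are polynomials in the $s$ matrix entries of $\gamma\in G$. Let $A=\bigoplus_jA_j$ be the algebra they generate, where $A_j$ is spanned by the products of $j$ coordinates. Then $A\simeq\C[\overline{Gv}]$, so the character of $A_e$ is a sum of characters $s_{\bla}$ with $\bla\in S(X)$ of degree $e$. The polynomial $f(\gamma):=F(\gamma v)$ is a nonzero highest weight vector in $A_q$. Since $\dim A\le s$, Noether normalization provides $z_1,\ldots,z_s\in A_1$ and an integer $j_0$ such that
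\begin{equation}\label{eq:noether}
 A_{j_0+1}=z_1A_{j_0}+\cdots+z_sA_{j_0}.
\end{equation}
We need no bound on $j_0$ or $q$.

We now reduce modulo a large prime $p$. Let $\bar A$ be the graded $\K$-algebra generated, inside the polynomial ring in the entries of $\gamma$, by the reductions of the coordinates of $\gamma v$. The $G$-stability of $A_1$, the relation~\eqref{eq:noether}, and the fact that $f\in A_q$ is a highest weight vector are expressed by finitely many polynomial identities. The dimensions of the weight spaces of $A_e$ are ranks of finitely many matrices. By Section~\ref{se:modp}, for all large $p$ we can thus arrange that
\begin{itemize}
\item the $\bar A_j$ are polynomial $G$-modules over $\K$ and satisfy~\eqref{eq:noether},
\item $\bar f\in\bar A_q$ is a nonzero highest weight vector of weight $\bLa$,
\item $\ch\bar A_e=\ch A_e$.
\end{itemize}

Put $m:=\lceil pn/q\rceil$. As $\bar A$ is a domain, $\bar f^m\ne0$. By (F1), $L(m\bLa)$ is a composition factor of $\bar A_{mq}$.

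By~\eqref{eq:noether}, the space $\bar A_{mq}$ is the sum of the spaces $z_1^{a_1}\cdots z_s^{a_s}\bar A_{j_0}$ with $\sum_ia_i=mq-j_0$. For $p>j_0$, such exponents satisfy
$$
 \sum_{i=1}^s\lfloor a_i/p\rfloor\ \ge\ \frac{mq-j_0}{p}-s\ >\ e-1 .
$$
So each monomial $z^a$ is divisible by the $p$th power of a monomial of degree $e$ in the $z_i$. The set $P:=\{b^p\mid b\in\bar A_e\}$ is a vector space over $\K$ and a $G$-module with character $\psi_p(\ch A_e)$. We have shown that the multiplication map
$$
 P\otimes\bar A_{mq-pe}\to\bar A_{mq}
$$
is surjective. Hence $L(m\bLa)$ is a composition factor of $P\otimes\bar A_{mq-pe}$.

The character of this tensor product is a sum of terms $\psi_p(s_{\bla})\ch L(\bmu)$, where $\bla\in S(X)$ has degree $e$ and $\bmu$ has degree $mq-pe$. Write $\bmu=\bmu_0+p\bmu_1$ as in (F3). The sizes of the partitions in $\bla$ and $\bmu_1$ are bounded independently of $p$. For large $p$, (F2) and (F3) therefore give
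$$
 \psi_p(s_{\bla})\ch L(\bmu)=\ch L(\bmu_0)\,\psi_p(s_{\bla}s_{\bmu_1})
 =\sum_{\bnu}c_{\bla,\bmu_1}^{\bnu}\ch L(\bmu_0+p\bnu),
$$
where the $c_{\bla,\bmu_1}^{\bnu}$ are products of Littlewood--Richardson coefficients. They vanish unless $\bla\le\bnu$. By (F1), there is a term for which
$$
 m\bLa=\bmu_0+p\bnu\ge p\bla .
$$
So for every large prime $p$, some $\bla\in S(X)$ of degree $e$ satisfies $\bla\le\frac mp\bLa$. The same $\bla$ works for infinitely many $p$, and $\frac mp\bLa\to\br$. Hence $\bla\le\br$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:sat}}

We put back the boxes removed in Theorem~\ref{th:round} by multiplying with covariants of polynomial degree. To construct them, we need a tensor with uniform marginals and without approximate symmetries.

Let $K\subseteq G$ be the group of triples of unitary matrices. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For $k=(k_1,k_2,k_3)\in K$ put
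$$
 \delta(k):=\max_j\min_{|z|=1}\|k_j-zI\| .
$$
All implied constants below are absolute.

\begin{lemma}\label{le:rigid}
For $d\ge6$ there is $T\in V$ with fewer than $4d$ nonzero entries, whose three marginals equal $I$, such that $\delta(k)=O(d^{3/2}\|kT-T\|)$ for all $k\in K$.
\end{lemma}

\begin{proof}
Consider the $d-1$ oriented triangles
$$
 (1,2,3),\ (1,3,4),\ (1,4,5),\ (1,5,6),\ (1,6,2),\qquad (2,i,i+1)\quad(6\le i<d).
$$
No directed edge belongs to two of them. Put $\epsilon:=10^{-3}$ and assign to the $m$th triangle $(i,j,l)$ the tensor
$$
 w_m\big(\ket{ijl}+\ket{jli}+\ket{lij}\big),\qquad w_m:=\epsilon(d+m)d^{-3/2}.
$$
Let $T'$ be the sum of these tensors, and let $\rho_i$ be the sum of $w_m^2$ over the triangles containing $i$. Then $\sum_i\rho_i=\|T'\|^2\le12\epsilon^2$. We define
$$
 T:=\sum_i\sqrt{1-\rho_i}\,\ket{iii}+T' .
$$
Two index triples in the support of $T$ agree in at most one position. So the marginals are diagonal, and they equal $I$ by the choice of the $\rho_i$. In particular, $\|\xi T\|=\|\xi\|_2$ for a matrix $\xi$ acting on one factor. Moreover, $\|T-E\|\le5\epsilon$ for $E:=\sum_i\ket{iii}$.

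Let $\tau:=\|kT-T\|$. Since $\delta(k)\le2$, we may assume that $7\tau<\epsilon d^{-3/2}$.

{\em Step 1: $k$ is roughly monomial.} We have $\|kE-E\|\le11\epsilon$. Let $a,b,c$ be the $l$th columns of $k_1,k_2,k_3$, and put $\eta_l:=1-\mathrm{Re}\sum_ia_ib_ic_i\ge0$. Then $2\sum_l\eta_l=\|kE-E\|^2$. By the Cauchy--Schwarz inequality, each of $a,b,c$ has an entry of modulus at least $1-\eta_l$. These entries are in the same position $\pi(l)$, since otherwise $|\sum_ia_ib_ic_i|\le2\sqrt{2\eta_l}$. Unitarity implies that $\pi$ is a permutation.

Let $h_j$ be the monomial unitary matrix that has the phases of $k_j$ in the positions $(\pi(l),l)$, and write $k_j=h_j(I+\xi_j)$. Then $\|\xi_j\|_2^2\le2\sum_l\eta_l$, so
$$
 \eta:=\Big(\sum_j\|\xi_j\|_2^2\Big)^{1/2}<1/50 .
$$
The $l$th diagonal entry of $\xi_j$ is real, and hence equals $-\frac12\|\xi_j\ket l\|^2$. Thus the diagonal parts of the $\xi_j$ have total norm at most $\eta^2$.

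{\em Step 2: $\eta\le2\tau$.} Let $\Pi$ be the orthogonal projection onto the span of the basis tensors with exactly two equal indices. It commutes with $h=(h_1,h_2,h_3)$ and annihilates $T$. Hence
$$
 \tau\ge\big\|\Pi\big((I+\xi_1)\otimes(I+\xi_2)\otimes(I+\xi_3)\big)T\big\| .
$$
We expand the product, letting $\xi_j$ act on the $j$th factor. The entries of $\Pi\sum_j\xi_jE$ are exactly the off-diagonal entries of the $\xi_j$, so this tensor has norm at least $\eta-\eta^2$. The tensor $\sum_j\xi_j(T-E)$ has norm at most $15\epsilon\eta$. Each of the four terms of higher order has norm at most $\eta^2$. Therefore $\tau\ge\eta(1-5\eta-15\epsilon)\ge\eta/2$, and consequently
$$
 \|hT-T\|\le\tau+3\eta\le7\tau .
$$

{\em Step 3: $h$ is close to a triple of scalars.} The numbers $0,w_1,\ldots,w_{d-1}$ differ pairwise by more than $7\tau$. So $\pi$ maps every triangle to a rotation of itself. Every triangle shares exactly two vertices with some other triangle, so all these rotations are trivial, and $\pi$ is the identity.

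Let $v_i\in(\R/2\pi\Z)^3$ list the arguments of the $i$th diagonal entries of $h_1,h_2,h_3$. We write $\approx$ for equality up to $O(\sqrt d\,\tau)$. The nonzero entries of $T$ are at least $\epsilon d^{-1/2}$, so $v_{i1}+v_{j2}+v_{l3}\approx0$ for all $(i,j,l)$ in the support of $T$. Let $R$ be the cyclic shift $(\alpha_1,\alpha_2,\alpha_3)\mapsto(\alpha_3,\alpha_1,\alpha_2)$. For a triangle $(o,i,j)$, we subtract the relation of $(o,o,o)$ from the relations of the three rotations and obtain
\begin{equation}\label{eq:turn}
 v_j-v_o\approx-R(v_i-v_o).
\end{equation}
Applying this to the five triangles around the vertex $1$ shows that $w:=v_2-v_1$ satisfies $w\approx-R^5w=-R^2w$. The diagonal relations give $w+Rw+R^2w\approx0$. Hence $w\approx0$, and $v_i\approx v_1$ for $i\le6$. Applying~\eqref{eq:turn} successively to the triangles $(2,i,i+1)$ shows that all $v_i$ are within $O(d^{3/2}\tau)$ of $v_1$. Together with $\|k_j-h_j\|\le2\tau$, this proves the lemma.
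\end{proof}

For $\gamma\in G$ let $\det\gamma$ denote the product of the three determinants. The proof of the next proposition is a quantitative form of the Laplace method for invariants, for which we refer to Franks and Walter~\cite{FW}.

\begin{proposition}\label{pro:frame}
There is an absolute constant $C_1$ such that, for $d\ge6$, $0\le e\le4d^2$ and $c\ge C_1d^{10}$, every vector in $V^{\otimes e}\otimes\det^c$ is the value at $T$ of an equivariant polynomial map $V\to V^{\otimes e}\otimes\det^c$.
\end{proposition}

\begin{proof}
Put $t:=T/\sqrt d$ and $q:=e+cd\ge C_1d^{11}$. Inner products are linear in the second argument. For $w\in V^{\otimes e}$ define
$$
 \Phi_w(x):=\int_K\langle kt,x\rangle^q\,(\det k)^c\,k^{\otimes e}w\;dk ,
$$
using the Haar probability measure. This polynomial map is $K$-equivariant, and hence $G$-equivariant. It suffices to prove $\mathrm{Re}\langle w,\Phi_w(t)\rangle>0$ for all unit vectors $w$, because the linear map $w\mapsto\Phi_w(t)$ is then bijective.

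The integrand
$$
 \varphi(k):=\langle kt,t\rangle^q(\det k)^c\langle w,k^{\otimes e}w\rangle
$$
does not change when the $k_j$ are multiplied by phases. Put
$$
 \sigma(k):=1-|\langle kt,t\rangle|,\qquad \sigma_0:=4d^2(\ln q)/q .
$$
If $\sigma(k)>\sigma_0$, then $|\varphi(k)|\le q^{-4d^2}$.

Suppose that $\sigma(k)\le\sigma_0$. After adjusting a phase we have $\|kT-T\|^2=2d\,\sigma(k)$, so Lemma~\ref{le:rigid} gives
$$
 \delta:=\delta(k)=O\big(d^3\sqrt{(\ln q)/q}\big).
$$
Adjusting the phases again, we write $k_j=\exp(\mathrm iH_j)$ with traceless Hermitian matrices $H_j$ of norm $O(\delta)$. Let $H$ be the sum of their actions on $V$. Since the marginals of $t$ are scalar, $\langle t,Ht\rangle=0$. Taylor's formula yields
$$
 \langle kt,t\rangle=1-\tfrac12\|Ht\|^2+O(\delta\|Ht\|^2).
$$
For large $C_1$, the number $\delta$ is small. It follows that $\|Ht\|^2\le4\sigma_0$ and that the argument of $\langle kt,t\rangle^q$ is $O(q\delta\sigma_0)$. Moreover, $\det k=1$ and $\|k^{\otimes e}-I\|=O(e\delta)$. Both error terms are $O(d^5(\ln q)^{3/2}q^{-1/2})$, which is uniformly small if $C_1$ is large. We conclude that
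$$
 \mathrm{Re}\,\varphi(k)\ge\tfrac12|\langle kt,t\rangle|^q\quad\text{whenever }\sigma(k)\le\sigma_0 .
$$

If $\|k_j-I\|\le1/q$ for all $j$, then $\sigma(k)\le3/q\le\sigma_0$ and $\mathrm{Re}\,\varphi(k)\ge1/100$. The set of these $k$ has measure at least $(7q)^{-3d^2}$. Indeed, the Hermitian matrices of norm at most $\pi$ can be covered by $(1+2\pi q)^{d^2}$ balls of radius $1/q$, and $H\mapsto\exp(\mathrm iH)$ maps them onto the unitary group without increasing distances. Altogether,
$$
 \mathrm{Re}\int_K\varphi(k)\,dk\ \ge\ \tfrac1{100}(7q)^{-3d^2}-q^{-4d^2}\ >\ 0 .
$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sat}]
The first part is the case $X=V$ and $\br=\bla$ of the second part. Let $n$ be the degree of $\bla$. By Theorem~\ref{th:round}, there is $\bmu\in S(X)$ of degree $\max(0,n-3d^2)$ with $\bmu\le\br\le\bla+\one$. The degrees of $\bla+\one$ and $\bmu$ differ by some $e\le4d^2$. Pieri's rule provides a nonzero equivariant linear map
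$$
 \pi\colon\Weyl{\bmu}\otimes V^{\otimes e}\to\Weyl{\bla+\one}.
$$
Let $\Psi\colon V\to\Weyl{\bmu}$ be an equivariant polynomial map that is nonzero on $X$.

We apply Proposition~\ref{pro:frame} with $c-1$ in place of $c$. Since $T\in X$, the values $\Phi_w(x)$ span $V^{\otimes e}$ for all $x$ in a nonempty open subset of $X$. As $X$ is irreducible, we can choose such an $x$ with $\Psi(x)\ne0$. The vectors $y\in\Weyl{\bmu}$ with $\pi(y\otimes V^{\otimes e})=0$ form a proper submodule, which must be zero. Hence $\pi(\Psi(x)\otimes\Phi_w(x))\ne0$ for some $w$. So $\pi\circ(\Psi\otimes\Phi_w)$ is an equivariant polynomial map to
$$
 \Weyl{\bla+\one}\otimes\det\nolimits^{c-1}=\Weyl{\bla+c\one}
$$
that is nonzero on $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dil}}

Let $\Omega\subseteq\{1,\ldots,d\}^3$ be obtained by deleting the triples $(i,j,1)$ with $i\ne j$ and the triples $(i,i,l)$ with $i<l$. Let $\Sigma\subseteq V$ be the space of tensors supported on $\Omega$. We write $\wt(\omega)$ for the weight of the coordinate $x_\omega$ and extend $\wt$ linearly to integer combinations of index triples. The next lemma holds over $\C$ and over $\K$.

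\begin{lemma}\label{le:normal}
There are a nonzero highest weight vector $h$ of degree $O(d^4)$, whose weight does not depend on the field, and $U$-invariant rational functions $y_\omega$ of weight $\wt(\omega)$, for $\omega\in\Omega$, with the following properties.

{\bf (1)}\ The $y_\omega$ are algebraically independent, and every highest weight vector is a polynomial in them.

{\bf (2)}\ Let $R_m$ be the space of polynomials $f$ in the $y_\omega$ for which $h^mf$ is a polynomial on $V$. Then $y_\omega R_m\subseteq R_{m+1}$ and $\partial_\omega R_m\subseteq R_{m+3d+1}$, where $\partial_\omega=\partial/\partial y_\omega$.
\end{lemma}

\begin{proof}
We use Gaussian elimination. Let $P$ be the product of the leading principal minors of the slice $(x_{ij1})_{i,j}$. If $P(x)\ne0$, there are unique lower unitriangular matrices $u_1,u_2$ such that the corresponding slice of $x':=(u_1,u_2,I)x$ is diagonal. Their entries have denominator $P$. The matrix $Z:=(P^2x'_{iil})_{l,i}$ has polynomial entries of degree $O(d^2)$. Let $Q$ be the product of its leading principal minors. If $Q(x)\ne0$, there is a unique lower unitriangular $u_3$ such that $u_3Z$ is upper triangular. Its entries have denominator $Q$.

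Put $h:=P^2Q$. The group $U$ fixes $P$ and multiplies $Z$ from the left by lower unitriangular matrices, so $h$ is a highest weight vector. If $h(x)\ne0$, then $u(x):=(u_1,u_2,u_3)$ is the unique element of $U$ that moves $x$ into $\Sigma$. Let the $y_\omega$ be the coordinates of $y(x):=u(x)x$. They are $U$-invariant and have denominator $h$. They have the stated weights because the diagonal matrices normalize $U$ and preserve $\Sigma$.

The polynomial $h$ takes the value $1$ at $\sum_i\ket{ii1}+\sum_{i\ge2}\ket{iii}\in\Sigma$. So $y(x)=x$ on a dense subset of $\Sigma$, and the $y_\omega$ are algebraically independent. Any highest weight vector satisfies $F(x)=F(y(x))$. This proves (1) and the first claim of (2).

For $f\in R_m$, the function $\hat f(x):=f(y(x))$ is $U$-invariant and agrees with $f$ on $\Sigma$. Therefore $(\partial_\omega f)(y(x))$ is the derivative of $\hat f$ at $x$ in the direction $u(x)^{-1}\ket\omega$. The partial derivatives of $\hat f$ have denominator $h^{m+1}$. The entries of each $u_j^{-1}$ are polynomials of degree less than $d$ in those of $u_j$, so the direction has denominator $h^{3d}$. This proves the second claim.
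\end{proof}

Let $\cL\subseteq\Z^{3d}$ be the lattice of triples of integer vectors with equal sums. Its rank is $3d-2=|\Omega|-D$. The weight of each deleted index triple is a signed sum of three weights from $\Omega$:
\begin{align*}
 \wt(i,j,1)&=\wt(i,j,2)+\wt(2,2,1)-\wt(2,2,2),\\
 \wt(i,i,l)&=\wt(i,j,l)+\wt(j',i,l)-\wt(j',j,l),
\end{align*}
where $i,j,j'$ are distinct and $l\ge2$. In particular, $\wt\colon\Z^\Omega\to\cL$ is surjective. Let $\cB$ be the set of nonnegative elements of $\cL$ of degree at most $d^3$. Every $b\in\cB$ is a sum of at most $d^3$ weights of coordinates. So we can fix $z_b\in\Z^\Omega$ with $\wt(z_b)=b$ and $\|z_b\|_1\le3d^3$. Put
$$
 z:=3d^3(1,\ldots,1)\in\N^\Omega,\qquad M:=4d^6,\qquad \bka_0:=M\wt(h)+\wt(z).
$$
The degree of $\bka_0$ is $O(d^{10})$. The vectors $z\pm z_b$ are nonnegative, and
\begin{equation}\label{eq:room}
 \|z\pm z_b\|_1+(3d+2)d^3\le M .
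\end{equation}
Hence $h^My^{z\pm z_b}$ is a highest weight vector, which shows that
\begin{equation}\label{eq:ball}
 g(\bka_0\pm b)\ne0\quad\text{for all }b\in\cB .
\end{equation}
For $N\ge1$ let
$$
 A_N:=\big\{a\in\{0,\ldots,N-1\}^\Omega\mid\wt(a)\in N\cL\big\}.
$$
By the surjectivity of $\wt$, this set has $N^D$ elements. For $a\in A_N$ we put $b(a):=\wt(a)/N\in\cB$.

\begin{lemma}\label{le:updown}
Let $\bla$ be a triple.

{\bf (1)}\ For all $N\ge1$ we have $N^Dg(\bla)\le g(N(\bla+\bka_0))$.

{\bf (2)}\ For all sufficiently large primes $p$ we have $g(p\bla)\le p^Dg(\bla+\bka_0)$.
\end{lemma}

\begin{proof}
(1) Fix a monomial order in the $y_\omega$. Choose a basis $F_1,\ldots,F_{g(\bla)}$ of the highest weight vectors of weight $\bla$ with distinct leading exponents $\alpha_i\in\N^\Omega$. By~\eqref{eq:room}, the functions
$$
 h^{NM}F_i^N\,y^{a+N(z-z_{b(a)})},\qquad a\in A_N,\quad 1\le i\le g(\bla),
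$$
are polynomials on $V$. They are highest weight vectors of weight $N(\bla+\bka_0)$. After division by $h^{NM}$, their leading exponents are $a+N(\alpha_i+z-z_{b(a)})$. These are pairwise distinct, since their residues modulo $N$ determine $a$. So the functions are linearly independent.

(2) Let $g_\K(\bmu)$ be the dimension of the space of highest weight vectors of weight $\bmu$ over $\K$. This space is defined by linear equations with integer coefficients that do not depend on the field. Hence $g(\bmu)\le g_\K(\bmu)$, with equality if $\bmu$ is fixed and $p$ is large. It thus suffices to show $g_\K(p\bla)\le p^Dg_\K(\bla+\bka_0)$.

A highest weight vector $F$ of weight $p\bla$ over $\K$ has a unique expansion
$$
 F=\sum_{a\in A_p}c_a^p\,y^a ,
$$
where $c_a$ is a polynomial in the $y_\omega$ of weight $\bla-b(a)$. The operator $\partial_\omega^{p-1}$ commutes with multiplication by $p$th powers. It sends $y_\omega^{p-1}$ to $-1$ and annihilates all other $y_\omega^j$ with $0\le j\le2p-2$. Therefore
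$$
 c_a^p=\pm\Big(\prod_{\omega\in\Omega}\partial_\omega^{p-1}\Big)\Big(F\prod_{\omega\in\Omega}y_\omega^{p-1-a_\omega}\Big).
$$
Put $m:=(3d+2)d^3$. Since $F\in R_0$, Lemma~\ref{le:normal} gives $c_a^p\in R_{pm}$. A rational function whose $p$th power is a polynomial is itself a polynomial, so $c_a\in R_m$. By~\eqref{eq:room}, the function $h^My^{z+z_{b(a)}}c_a$ is a highest weight vector of weight $\bla+\bka_0$.

Sending $F$ to the list of these $p^D$ highest weight vectors defines an injective additive map. It is semilinear with respect to the automorphism $\zeta\mapsto\zeta^{1/p}$ of $\K$, so it preserves linear independence. This gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dil}]
We take $\bka:=3\bka_0$. The second inequality follows from Lemma~\ref{le:updown}(1), \eqref{eq:mono} and~\eqref{eq:ball}.

For the first one, let $p$ be a large prime and write $p=mN+j$ with $0\le j<N$. Then
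$$
 p(\bla+2\bka_0)-m(N\bla+\bka_0)=j\bla+(2p-m)\bka_0 .
$$
For large $p$, the right-hand side is a sum of terms $\bka_0+b$ with $b\in\cB$. So its Kronecker coefficient is nonzero by~\eqref{eq:ball}. Both parts of Lemma~\ref{le:updown} and~\eqref{eq:mono} now give
$$
 m^Dg(N\bla)\le g\big(m(N\bla+\bka_0)\big)\le g\big(p(\bla+2\bka_0)\big)\le p^Dg(\bla+\bka).
$$
The assertion follows since $p/m\to N$ as $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vol}]
We first recall Okounkov's argument. The leading exponents of the highest weight vectors form a semigroup $\Gamma\subseteq\N^\Omega$, and $g(\bla)$ is the number of its elements of weight $\bla$. It generates the group $\Z^\Omega$, as one sees from $h$ and the $hy_\omega$. Let $\overline\Gamma$ be the closed convex cone it spans. By~\cite[Theorem~1.6]{KK}, $\Gamma$ contains all but finitely many lattice points of any closed convex cone that lies, apart from its apex, in the interior of $\overline\Gamma$.

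Hence, for $\bla$ in the relative interior of $\cC(V)=\wt(\overline\Gamma)$, the limit $\vol(\bla)$ is the volume of the fiber of $\overline\Gamma$ over $\bla$, normalized by the lattice $\ker\wt$. This defines $\vol$ at real points as well. By the Brunn--Minkowski inequality, $\vol^{1/D}$ is concave. It is also positive and homogeneous of degree one, so it does not decrease when an element of $\cC(V)$ is added.

By~\eqref{eq:ball}, $\bka$ is a relative interior point. Letting $N\to\infty$ in Theorem~\ref{th:dil}, we get $g(\bla)\le\vol(\bla+\bka)$ for all triples in $\cC(V)$, and $\vol(\bla)\le g(\bla+\bka)$ for all triples in its relative interior.

For (1), we may assume that $g(\bla)g(\bmu)\ne0$. Then
$$
 g(\bla)g(\bmu)\le\vol(\bla+\bka)\vol(\bmu+\bka)\le\vol(\bnu+\bka)^2\le g(\bu+2\bka)^2 .
$$
For (2), note that $\bla-\bka$ is a triple in the relative interior and that $\bla/t-\bka\in\cC(V)$. Therefore
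$$
 \vol\big((1-\tfrac1t)\bla\big)\le\vol(\bla-\bka)\le g(\bla)\le\vol(\bla+\bka)\le\vol\big((1+\tfrac1t)\bla\big),
$$
and the claim follows by homogeneity.
\end{proof}

\subsection{Proof of Theorem~\ref{th:det}}

Let $X_\ell\subseteq\Sym^d\C^\ell$ be the closure of the set of forms
$$
 f=\det(x_1M_1+\cdots+x_\ell M_\ell),\qquad M_i\in\C^{d\times d}.
$$
This is an irreducible $\GL_\ell$-stable variety, and $X_{d^2}=\Det_d$. Composing highest weight vectors with the restriction of forms to the first $j$ variables shows that $S(X_j)\subseteq S(X_\ell)$ for $j\le\ell$. So it suffices to prove all statements for $X_\ell$ in place of $\Det_d$.

(1) We use the $d^2$ discrete Weyl operators, which also underlie the construction in~\cite{BCI}. They are the products of a power of the cyclic shift of $\C^d$ with a power of $\mathrm{diag}(1,\zeta,\ldots,\zeta^{d-1})$, where $\zeta=e^{2\pi\mathrm i/d}$. Let $M_1,\ldots,M_j$ be distinct Weyl operators, and view the corresponding form $f\in X_j$ as a symmetric tensor. Conjugation by Weyl operators multiplies the $M_i$ by pairwise distinct characters of $(\Z/d)^2$. Hence $f$ is fixed by a finite diagonal group $\Theta\subseteq\GL_j$ that commutes with diagonal matrices only.

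Every $x_i^d$ has a nonzero coefficient in $f$. Therefore $\|\theta f\|$ attains a minimum as $\theta$ runs over the positive diagonal matrices of determinant one. Let $f'=\theta f$ be a minimizer and let $\rho$ be its marginal on one tensor factor. By minimality, the diagonal entries of $\rho$ are equal. Since $\Theta$ fixes $f'$, it commutes with $\rho$, so $\rho$ is scalar. By the Kempf--Ness theorem~\cite{KN}, some homogeneous $\SL_j$-invariant of positive degree does not vanish at $f'$. Thus $S(X_j)$ contains a rectangle with exactly $j$ rows.

A suitable multiple of $\la$ is a sum of such rectangles with $j\le\ell$. This proves (1), and it shows that $\cC(X_\ell)$ contains every partition with at most $\ell$ parts.

(2) If $|\la|\ge d\ell^2$, apply Theorem~\ref{th:round} with $G=\GL_\ell$. Otherwise take the empty partition.

(3) We regard $f\in\Sym^d\C^\ell$ as a symmetric $d$-linear form and put
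$$
 \beta(u,v):=f(e_1,\ldots,e_1,u,v),\qquad \phi(u):=f(e_1,\ldots,e_1,u,u,u).
$$
Let $\Delta_i$ be the $i$th leading principal minor of $\beta$. Let $u_i\in e_i+\langle e_1,\ldots,e_{i-1}\rangle$ be the vectors obtained by Gram--Schmidt orthogonalization with respect to $\beta$. The coordinates of $\Delta_{i-1}u_i$ are polynomials of degree $i-1$ in $f$. The group $U$ acts by adding to each basis vector multiples of the earlier ones, which changes neither $\Delta_i$ nor $u_i$. For $2\le i\le\ell$ we thus obtain highest weight vectors
$$
 Q_i:=\Delta_{i-1}^3\,\beta(u_i,u_i),\qquad P_i:=\Delta_{i-1}^3\,\phi(u_i)
$$
of degree $3i-2$, with $\wt(P_i)-\wt(Q_i)=e_i-e_1$.

None of them vanishes identically on $X_\ell$. Indeed, take $M_1=I$ and traceless matrices $M_2,\ldots,M_\ell$ that are orthonormal for the nondegenerate bilinear form $\tr(MM')$. Then $\beta$ is diagonal and nonsingular, $u_i=e_i$, and $\phi(e_i)$ is a nonzero multiple of $\tr M_i^3$. As $d\ge3$, we can arrange $\tr M_i^3\ne0$ for any given $i$, by choosing $M_i$ first.

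Let $\kappa$ be the weight of $\prod_iQ_i^{d\ell^2}$. Its size is divisible by $d$ and is at most $\frac32d^2\ell^4$. For any $b\in\N^\ell$ with $\sum_ib_i=d\ell^2$, the highest weight vector
$$
 \Delta_1^{\ell^2}\prod_{i=2}^\ell P_i^{b_i}Q_i^{d\ell^2-b_i}
$$
has weight $\kappa+b$. Hence $\kappa+b\in S(X_\ell)$.

By our hypothesis on $\la$, the difference $\la-\kappa$ is a partition whose size is divisible by $d$ and is at least $d\ell^2$. It lies in $\cC(X_\ell)$ by the proof of (1). Theorem~\ref{th:round} yields $\mu\in S(X_\ell)$ such that $b:=\la-\kappa-\mu$ is nonnegative with sum $d\ell^2$. We conclude that $\la=\mu+(\kappa+b)\in S(X_\ell)$. \hfill$\Box$

\end{document}
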